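# Reconstructing rings from their Golomb and Kirch topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ring of integers of a number field is determined, among all integral domains, by its Golomb topology: every homeomorphism is a unit times a ring isomorphism. The same holds for every affine curve over a field of positive characteristic, a number field or a p-adic field. We also prove rigidity within the class of real and complex curves. For the Kirch topology we prove the corresponding theorem for all domains of finite type over ℤ or over any field, in every dimension. Without a finiteness hypothesis rigidity fails: we construct principal ideal domains of different characteristics with homeomorphic Golomb spaces. This answers the isomorphism problem of Clark, Lebowitz-Lockard and Pollack.

## 1. Introduction

Throughout, a *domain* is a commutative integral domain that is not a field, and $E^\bullet=E\setminus\{0\}$.

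The *Golomb space* $G(R)$ of a domain $R$ is the set $R^\bullet$ with the topology generated by the cosets $x+I$, where $I$ is a nonzero proper ideal and $xR+I=R$ [KP, CLP]. The *Kirch space* $\mathrm{Ki}(R)$ is defined in the same way, using only maximal ideals $I$.

Call a map $R^\bullet\to R'^\bullet$ *standard* if it has the form $x\mapsto u\varphi(x)$, with $u$ a unit and $\varphi:R\to R'$ a ring isomorphism. Standard maps are homeomorphisms for both topologies.

Clark, Lebowitz-Lockard and Pollack [CLP] asked whether nonisomorphic Dedekind domains with infinitely many maximal ideals can have homeomorphic Golomb spaces. Spirito [S1] asked whether every homeomorphism between such spaces is standard.

### Previous results

- The Golomb and Kirch topologies on $\mathbb N$ are rigid, by Banakh–Spirito–Turek [BSpT] and Banakh–Stelmakh–Turek [BStT]. Meng [Me] extended this to a family of intermediate topologies on $\mathbb N$, and showed that rigidity can fail when a set of primes of density zero is omitted.
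- The only self-homeomorphisms of $G(\mathbb Z)$ and $\mathrm{Ki}(\mathbb Z)$ are $\pm\mathrm{id}$, by Spirito [S1] and Stelmakh [St]. Spirito also distinguished $G(\mathbb Z)$ from the Golomb spaces of the other Dedekind subrings of $\overline{\mathbb Q}$.
- If $k$ is algebraic over $\mathbb F_p$, then $G(k[X])\cong G(k'[X])$ implies $k\cong k'$ [S2, S3]. The self-homeomorphisms of $G(k[X])$ are standard if $k$ is infinite of positive characteristic and the irreducible polynomials are dense [S3].

To my knowledge, Spirito's question was open for the ring of integers of every number field other than $\mathbb Q$, and for $\mathbb F_q[X]$, $\mathbb Q[X]$ and $\mathbb C[X]$.

### New results

**Theorem A.** *Let $R$ be a one-dimensional domain that is finitely generated as an algebra over*

(i) *$\mathbb Z$, or*

(ii) *a field of positive characteristic, or*

(iii) *a subfield of a finitely generated extension of some $\mathbb Q_p$.*

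*Then, for every domain $R'$, every homeomorphism $G(R)\to G(R')$ is standard. The same conclusion holds if*

(iv) *each of $R$ and $R'$ is one-dimensional and finitely generated over an algebraically closed or real closed field.*

In particular, for number fields $K$ and $L$,
$$G(\mathcal O_K)\cong G(\mathcal O_L)\iff K\cong L,\qquad \operatorname{Homeo}G(\mathcal O_K)=\mathcal O_K^\times\rtimes\operatorname{Aut}K .$$

Say that a domain is *of finite type* if it is a finitely generated algebra over $\mathbb Z$ or over a field.

**Theorem B.** *Let $R$ be a domain of finite type, of any dimension. For every domain $R'$, every homeomorphism $\mathrm{Ki}(R)\to\mathrm{Ki}(R')$ is standard.*

Thus every irreducible affine variety of positive dimension, over any field, is determined as a scheme by the Kirch space of its coordinate ring.

**Theorem C.** *Let $R$ and $R'$ be countable principal ideal domains with infinitely many maximal ideals. Suppose that in each of them the units are dense for the Golomb topology. Then every bijection between their sets of maximal ideals is induced by a homeomorphism $G(R)\to G(R')$. Every global field is the fraction field of such a ring.*

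So nonisomorphic Dedekind domains can have homeomorphic Golomb spaces, and even the characteristic is not an invariant in general.

Two cases are not settled here: Golomb spaces of curves over the remaining fields of characteristic zero, and Golomb spaces of rings of dimension at least two.

### Method

The main step is Theorem 4.1: a self-map of $R^\bullet$ that creates no new zeros, and is continuous at each maximal ideal, is a monomial. We apply it first to the multiplication of $R'$ and then to its subtraction.

Section 2 adapts the filters of [BMT, BStT, Me] and the clopen-set argument of [S1]. The idea of conjugating an algebraic map by a homeomorphism and testing it on prime elements comes from [BMT]; see also [S3]. Meng [Me] combined it with a local–global principle for finitely generated groups. For number fields, Proposition 5.2 is closely related to a theorem of Hoshi [Ho], which we do not use.

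## 2. Recovering the maximal ideals

Let $e\in\{1,\infty\}$. When $e=\infty$, assume that $\mathfrak m^\infty:=\bigcap_n\mathfrak m^n$ is zero for every maximal ideal $\mathfrak m$; this holds if $R$ is Noetherian.

Let $X_e(R)$ be $R^\bullet$ with the topology generated by the cosets $x+\mathfrak m^n$, where $\mathfrak m$ is maximal, $x\notin\mathfrak m$, and $n\le e$ is a positive integer. Then $X_1(R)=\mathrm{Ki}(R)$. If $R$ is Noetherian of dimension one, then $X_\infty(R)=G(R)$.

The Chinese remainder theorem (CRT) gives, for distinct $\mathfrak m_i$ not containing $x$,
$$\overline{x+\textstyle\prod_i\mathfrak m_i^{n_i}}=\bigcap_i\big(\mathfrak m_i^\bullet\cup(x+\mathfrak m_i^{n_i})\big).\tag{2.1}$$

Call $\mathfrak m$ *visible* unless $e=1$ and $R/\mathfrak m=\mathbb F_2$. Call $E\subseteq R^\bullet$ *thin at $\mathfrak m$* if all elements of $E\setminus\mathfrak m$ are congruent modulo $\mathfrak m^e$.

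Let $\mathcal F_E$ be the filter generated by the closures of neighbourhoods of points of $E$, and put $\mathcal F=\mathcal F_{R^\bullet}$. These filters are defined purely topologically.

**Lemma 2.1.**

(a) *$\mathfrak m^\bullet\in\mathcal F_E$ if and only if $E$ is not thin at $\mathfrak m$.*

(b) *The sets $\mathfrak m^\bullet$ with $\mathfrak m$ visible are the maximal members of*
$$\mathcal E=\{E\in\mathcal F:\ \mathcal F_{E\cup\{x\}}\ne\mathcal F\text{ for all }x\in R^\bullet\}.$$

(c) *The clopen subsets of the subspace $R\setminus\mathfrak m$ generate the same topology on it as the cosets $x+\mathfrak m^n$ with $n\le e$.*

*Proof.* (a) By (2.1), $\mathcal F_E$ is generated by the sets $\mathfrak n^\bullet\cup(x+\mathfrak n^n)$ with $\mathfrak n$ maximal and $x\in E\setminus\mathfrak n$. If $E$ is not thin at $\mathfrak m$, two of these sets intersect in $\mathfrak m^\bullet$.

If $E$ is thin at $\mathfrak m$, every finite intersection of generators contains an element outside $\mathfrak m$. Choose it by CRT to lie in all the other maximal ideals involved, and to be congruent to an element of $E\setminus\mathfrak m$ modulo a high power of $\mathfrak m$. If $E\subseteq\mathfrak m$, use $1$ instead.

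(b) Generators at invisible ideals equal $R^\bullet$. So $\mathcal F$ is generated by the visible $\mathfrak m^\bullet$, and $\mathcal F_E\neq\mathcal F$ exactly when $E$ is thin at some visible ideal. In particular, each visible $\mathfrak m^\bullet$ lies in $\mathcal E$.

Suppose $E\in\mathcal F$ is contained in no visible ideal. It contains $(\mathfrak m_1\cdots\mathfrak m_r)^\bullet$ for some visible $\mathfrak m_i$, so it is thin at no other visible ideal. Pick $x_i\in E\setminus\mathfrak m_i$. Then pick $x\ne 0$ with $x\notin\mathfrak m_i$ and $x\not\equiv x_i\pmod{\mathfrak m_i^e}$ for all $i$. The set $E\cup\{x\}$ is thin at no visible ideal, so $E\notin\mathcal E$.

(c) The cosets are clopen in $R\setminus\mathfrak m$. Conversely, let $\Omega$ be clopen there and let $x\in\Omega$. By (2.1), $\Omega$ contains $(x+\mathfrak m^n)\cap J$ for some $n\le e$ and some ideal $J$ comaximal with $\mathfrak m$. If some $y\in x+\mathfrak m^n$ were outside $\Omega$, the complement of $\Omega$ would likewise contain a set $(y+\mathfrak m^{n'})\cap J'$. These two sets meet by CRT. Hence $x+\mathfrak m^n\subseteq\Omega$. ∎

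We always extend a homeomorphism $h$ by $h(0)=0$. Parts (b) and (c) give the following.

**Corollary 2.2.** *A homeomorphism $h:X_e(R)\to X_e(R')$ induces a bijection $\mathfrak m\mapsto\mathfrak m':=h(\mathfrak m)$ of visible maximal ideals. For $x\notin\mathfrak m$ and $n'\le e$ there is $n\le e$ with $h(x+\mathfrak m^n)\subseteq h(x)+\mathfrak m'^{\,n'}$. The same holds for $h^{-1}$.*

The next lemma allows an arbitrary target in Theorem A.

**Lemma 2.3.** *Let $R$ be Noetherian of dimension one, let $R'$ be any domain, and let $h:G(R)\to G(R')$ be a homeomorphism. Then $\mathfrak m\mapsto h(\mathfrak m)$ is a bijection between the maximal ideals of $R$ and those of $R'$.*

*Proof.* Identify the underlying sets by $h$. The letter $\mathfrak m$ denotes maximal ideals of $R$, and thinness refers to $R$ with $e=\infty$. All other ideals, and all ring operations, are those of $R'$.

Let $J(\mathfrak a)$ be the intersection of the maximal ideals containing $\mathfrak a$. By CRT, the closure of a basic open set $x+\mathfrak a$ contains $J(\mathfrak a)^\bullet$.

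Let $\mathfrak n$ be a maximal ideal of $R'$, and put $\Delta=\{\mathfrak m:\mathfrak m\supseteq\mathfrak n\}$. Nonempty open subsets of $\mathfrak n^\bullet$ are infinite, and each $\mathfrak m^\bullet$ is closed. So $\mathfrak n\setminus\mathfrak m$ is infinite for $\mathfrak m\notin\Delta$. A two-element set is thin at only finitely many $\mathfrak m$. Hence some finite nonempty $E\subseteq\mathfrak n^\bullet$ is thin only at members of $\Delta$.

We claim that $\mathfrak n=\bigcap_{\mathfrak m\in\Delta}\mathfrak m$. Suppose $y$ lies in this intersection but not in $\mathfrak n$. By Lemma 2.1(a) and (2.1), $\mathcal F_{\{y\}}\subseteq\mathcal F_E$. Enlarge $E$ inside $\mathfrak n^\bullet$ so that $y$ is invertible modulo $\mathfrak b=ER'$. By Nakayama's lemma there is $b\in\mathfrak b\setminus\mathfrak b^2$.

Every member of $\mathcal F_E$ contains $\mathfrak a^\bullet$ for some ideal $\mathfrak a$ comaximal with $\mathfrak b$, so it meets the open set $y+b+\mathfrak b^2$. The closure of $y+\mathfrak b^2$ belongs to $\mathcal F_{\{y\}}$ and does not meet that set. This contradiction proves the claim.

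It follows that $\Delta\neq\emptyset$, and that each nonzero element lies in only finitely many maximal ideals of $R'$. So we can choose a new finitely generated ideal $\mathfrak b\ne0$ that is contained in $\mathfrak n$ and in no other maximal ideal. Again take $b\in\mathfrak b\setminus\mathfrak b^2$.

Let $\mathfrak m\in\Delta$, and suppose $y\in\mathfrak m\setminus\mathfrak n$. All cosets of $\mathfrak b^2$ outside $\mathfrak n$ are open, so the closures of $y+\mathfrak b^2$ and $y+b+\mathfrak b^2$ meet only inside $\mathfrak n$. Thus $\mathfrak m^\bullet\in\mathcal F_{\{y,y+b\}}$. But $\{y,y+b\}$ is thin at $\mathfrak m$, contradicting Lemma 2.1(a). Hence $\mathfrak n=\mathfrak m$.

Conversely, each $\mathfrak m^\bullet$ lies in $\mathcal F$, so $\mathfrak m\supseteq J(\mathfrak a)$ for some $\mathfrak a\neq0$. By what we have proved, $J(\mathfrak a)$ is a finite intersection of sets that are maximal ideals of both rings. So $\mathfrak m$ is one of them. ∎

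## 3. Arithmetic preparations

In Sections 3 and 4, $R$ is a domain of finite type with fraction field $K$. Either $R$ is finitely generated over $\mathbb Z\subseteq R$, or it is finitely generated over a field $k$.

The *torsion case* is the case where the base is $\mathbb Z$, or where $k$ is algebraic over a finite field.

Let $C\subseteq K^\times$ be the finite group of roots of unity if the base is $\mathbb Z$, and the group of nonzero elements algebraic over $k$ otherwise. Call $c\in R^\bullet$ *suitable* if $R[1/c]$ is normal and, when the base is $\mathbb Z$, $|C|$ divides $c$. Suitable elements exist because the normalization of $R$ is finite, and their nonzero multiples are suitable.

Since $R$ is Jacobson, the maximal ideals of $R[1/c]$ are the maximal ideals of $R$ not containing $c$. There are infinitely many. For suitable $c$, the group $\Lambda_c=R[1/c]^\times$ contains $C$, and $C$ injects into the residue field at each of these ideals.

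We use four classical theorems.

- **Units.** For suitable $c$, the group $\Lambda_c/C$ is free abelian of finite rank [La, Ch. 2, §7].
- **Chebotarev.** In a finite étale Galois extension of normal domains finitely generated over $\mathbb Z$, every element of the Galois group is a Frobenius element at some maximal ideal [Se].
- **Dirichlet.** In a global field, each class of a finite quotient of a ray class group contains infinitely many places. This follows from class field theory and Chebotarev's theorem.
- **Hilbert.** Let $A$ be a polynomial ring over $\mathbb Z$ in $s\ge0$ variables, a polynomial ring over a field in $s\ge1$ variables, or an infinite finitely generated field. Let $F$ be its fraction field. If $Q\in A[Y,T]$ is irreducible and separable in $F(T)[Y]$, then $Q(Y,t)$ is irreducible over $F$ for infinitely many $t\in A$ [FJ, §13.4].

The first lemma is a variant of a theorem of Chevalley [Ch].

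**Lemma 3.1.** *Let $c$ be suitable, $b\in R^\bullet$ and $j\ge1$, and let $\ell\neq\operatorname{char}K$ be an odd prime. There is a finite nonempty set $T$ of maximal ideals not containing $bc$ with the following property. If $\lambda\in\Lambda_c$ is congruent to $1$ modulo every member of $T$, then $\lambda\in\Lambda_c^{\ell^j}$. Outside the torsion case, we can require that $\lambda=1$.*

*Proof.* We may assume that $\ell$ divides $b$. Fix $\mathfrak m_0\not\ni bc$. The kernel $H$ of $\Lambda_c\to(R/\mathfrak m_0)^\times$ meets $C$ trivially, so it is free of finite rank.

Outside the torsion case, $k$ contains infinitely many elements that are not roots of unity. Any $\lambda\ne1$ in $H$ is transcendental over $k$, so $\lambda:\operatorname{Spec}R[1/bc]\to\mathbb A^1_k$ has cofinite image. Hence $\lambda$ has infinite order modulo some $\mathfrak m\not\ni bc$. Adding $\mathfrak m$ to $T$ lowers the rank of the kernel. Repeat until the kernel is trivial.

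In the torsion case, choose a normal subring $R_0\subseteq R[1/bc]$, finitely generated over $\mathbb Z$ and containing $H$ and $1/\ell$, over which $R[1/bc]$ is integral. Let $K_0$ be its fraction field, and put $N=\ell^j$.

Let $\lambda\in H\setminus K_0^{\times N}$. Since $\ell$ is odd, $H^1(\operatorname{Gal}(K_0(\mu_N)/K_0),\mu_N)=0$, so $\lambda$ is not an $N$-th power in $K_0(\mu_N)$. By Chebotarev's theorem, some maximal ideal of $R_0$ has a Frobenius element in $K_0(\mu_N,\lambda^{1/N})$ that fixes $\mu_N$ and is nontrivial. Then $\lambda$ is not an $N$-th power modulo that ideal.

Choose such an ideal for a representative of each nontrivial class of the finite group $H/(H\cap K_0^{\times N})$. Let $T$ consist of $\mathfrak m_0$ and one maximal ideal of $R[1/bc]$ above each chosen ideal. An element of $\Lambda_c$ that is congruent to $1$ at $T$ then lies in $H\cap K_0^{\times N}$. By normality it lies in $\Lambda_c^N$. ∎

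The next lemma is a substitute for Dirichlet's theorem.

**Lemma 3.2.** *Let $A$ be as in Hilbert's theorem, with characteristic exponent $p$. Let $S$ be a domain containing the polynomial ring $B=A[y]$ and finitely generated over it. Let $c\in S^\bullet$. Assume that $S[1/c]$ is normal, and that $S[1/b]$ is finite over $B[1/b]$ for some $b\in B^\bullet$ dividing $c$.*

*If $x\in S$ is invertible modulo a nonzero proper ideal $I$, then there are $z\in x+I$ and a power $N$ of $p$ such that*
$$w^N\in S[1/c]^\times\, z^{\mathbb Z}\qquad\text{for all }w\in S[1/cz]^\times .$$

*Proof.* By normality, it suffices to find $z\in x+I$ that lies in at most one height-one prime of $S[1/c]$, and has valuation a power of $p$ there.

Choose $d\in I^\bullet$ comaximal with $x$. Choose $s\in S$ such that $\operatorname{Frac}S$ is purely inseparable over $(\operatorname{Frac}B)(f)$, where $f=-x/d-s$. For instance, let $\xi\in S$ generate the maximal separable subextension over $\operatorname{Frac}B$. Then $s=\beta\xi$ works for all but finitely many $\beta\in A$.

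Let $\psi(y,Z)\in B[Z]$ be the primitive minimal polynomial of $f$. Take $D>\deg_y\psi$, and put
$$g=f-y^D,\qquad P(y,T)=\psi(y,y^D+T),\qquad z_t=d(t-g)=x+d(s+y^D+t)\quad(t\in A).$$
Then $P$ is irreducible in $A[y,T]$, and $B[g]\cong B[T]/(P)$. Also $z_t\in x+I$, and $z_t$ is comaximal with $d$.

By the choice of $D$, the nonzero terms $\psi_i(y)(y^D+t)^i$ of $P(y,t)$ have distinct degrees in $y$. This remains true modulo any prime element of $A$. So $P(y,t)$ has positive degree and is primitive over $A$.

Write $P=Q(y^{p^a},T)$, with $Q$ irreducible and separable in its first variable. For infinitely many $t\in A$, the polynomial $Q(Y,t)$ is irreducible over $\operatorname{Frac}A$. For these $t$, Gauss's lemma gives
$$P(y,t)=\text{unit}\cdot\varpi_t^{\,m_t},$$
where $\varpi_t$ is a prime element of $B$ of positive degree and $m_t$ is a power of $p$.

Thus $B[g]/(g-t)\cong B/(\varpi_t^{m_t})$. So $\mathfrak q_t=(\varpi_t,g-t)$ is the only minimal prime of $g-t$ in $B[g]$, and it has height one. The primes $\mathfrak q_t$ are distinct because $\mathfrak q_t\cap A=0$. Since $B[g]$ has finite normalization, we can choose $t$ so that $B[g]_{\mathfrak q_t}$ is a discrete valuation ring. In it, $g-t$ has valuation $m_t$.

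Let $\mathfrak p$ be a height-one prime of $S[1/c]$ containing $z_t$. Then $d\notin\mathfrak p$, so $B[g]\subseteq S_{\mathfrak p}$. By going down, $\mathfrak p\cap B$ has height one. It contains $P(y,t)$, so it equals $(\varpi_t)$. Hence $S_{\mathfrak p}$ dominates $B[g]_{\mathfrak q_t}$.

A discrete valuation extends uniquely to a finite purely inseparable extension, with ramification index a power of $p$. So $z=z_t$ works. ∎

Prime elements need not be dense: they are not dense in $G(\mathbb C[X])$. The following consequence of density nevertheless always holds.

**Proposition 3.3.** *There are a suitable $c_0$ and an odd prime $\ell\ne\operatorname{char}K$ with the following property. Let $c\ne0$ be a multiple of $c_0$. Let $I$ be a nonempty product of powers of maximal ideals not containing $c$, and let $x,v\in R$ be invertible modulo $I$.*

*Suppose that for every $z\in x+I$ there is $w\in R[1/cz]^\times$ with $w\equiv v\pmod{\sqrt I}$. Then*
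$$v^N\equiv ux^r\pmod{\sqrt I}$$
*for some $u\in\Lambda_c$, $r\in\mathbb Z$ and $N\geq1$. In the torsion case, $N$ can be taken prime to $\ell$.*

*Proof.* By CRT we may assume $x\equiv1\pmod c$. The choice of $\ell$ matters only in Case 4.

*Case 1: $\dim R\ge2$.* The ring $R$ is algebraic over a polynomial subring $A[y]$, where $A$ is a polynomial ring as in Hilbert's theorem. Choose $c_0$ so that Lemma 3.2 applies to $S=R$, and use the element $z$ that it provides.

*Case 2: $\dim R=1$ and the base is $\mathbb Z$.* The normalization $\tilde R$ is a localization of the ring of integers of a number field, and $c^a\tilde R\subseteq R$ for some $a\geq 1$. Dirichlet's theorem gives a prime element $z$ of $\tilde R$ with $z\equiv x\pmod{c^aI\tilde R}$. Then $z\in x+I$ and $R[1/cz]^\times=\Lambda_cz^{\mathbb Z}$. So $N=1$ works.

In the remaining cases $R$ is a free module of finite rank $\delta$ over a subring $k[y]$. For a large enough finitely generated subfield $k_0\subseteq k$, we have $R=R_0\otimes_{k_0}k$, where $R_0$ is free of rank $\delta$ over $k_0[y]$ and contains $c$, $x$, $v$ and generators of $I$ and $\sqrt I$. Put $I_0=I\cap R_0$ and $J_0=\sqrt I\cap R_0$. By faithful flatness, $R_0[1/c]$ is normal and $x$ is invertible modulo $cI_0$.

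*Case 3: $\dim R=1$ and $k$ is not algebraic over a finite field.* Take $k_0$ infinite. Choose $z\in x+I_0$ by Lemma 3.2, with $A=k_0$ and $S=R_0$. Let $w$ be given by the hypothesis.

The unit $w$, its inverse, and the congruence $w\equiv v\pmod{J_0}$ are defined in $R_0[1/cz]\otimes_{k_0}D$ for some finitely generated $k_0$-algebra $D\subseteq k$. Map $D$ onto a finite field extension $k_1$ of $k_0$, and take the norm from $R_0[1/cz]\otimes k_1$ to $R_0[1/cz]$. We obtain $w_0\in R_0[1/cz]^\times$ with
$$w_0\equiv v^{[k_1:k_0]}\pmod{J_0}.$$
By the choice of $z$, a positive power of $w_0$ lies in $\Lambda_cz^{\mathbb Z}$, as required.

*Case 4: $\dim R=1$ and $k$ is algebraic over $\mathbb F_p$.* Choose $\ell>\max(\delta,p)$. Now $k_0$ is finite. Let $\tilde R_0$ be the normalization of $R_0$. For large $a$, the ideal $\mathfrak f=c^aI_0\tilde R_0$ is contained in $I_0$.

Let $\infty$ be a pole of $y$ in $\operatorname{Frac}R_0$. Its degree over $k_0$ is at most $\delta$, hence prime to $\ell$. Let $D_x$ be the divisor of $x$ on $\operatorname{Spec}\tilde R_0$, and choose $m$ so that $\deg(D_x+m\infty)$ is prime to $\ell$.

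The ray class group modulo $\mathfrak f$, divided by the class of $\ell\infty$, is finite. So the class of $D_x+m\infty$ in this quotient contains a prime $\mathfrak P$ of $\tilde R_0$. Then $\mathfrak P=z\tilde R_0$ with $z\equiv x\pmod{\mathfrak f}$, and $N=\deg\mathfrak P$ is prime to $\ell$.

Let $\tau$ act on $R=R_0\otimes k$ through the Frobenius automorphism of $k/k_0$. We have $R[1/c]/(z)=(\tilde R_0/\mathfrak P)\otimes_{k_0}k$. So the zeros of $z$ on $\operatorname{Spec}R[1/c]$ are simple, and they form one $\tau$-orbit whose length divides $N$.

For the given $w$, the element $\prod_{i=0}^{N-1}\tau^i(w)$ therefore has the same valuation at all these zeros. It thus lies in $\Lambda_cz^{\mathbb Z}$. It is congruent to $v^N$ modulo $\sqrt I$, since $\tau$ fixes $v$ and preserves $\sqrt I$. ∎

## 4. The monomial theorem

**Theorem 4.1.** *Let $R$ be a domain of finite type, $c\in R^\bullet$, and $\Phi:R^\bullet\to R^\bullet$ a map. Suppose that for every maximal ideal $\mathfrak m\not\ni c$ and every $x\notin\mathfrak m$,*

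(a) *$\Phi(x)\notin\mathfrak m$, and*

(b) *$\Phi(x+\mathfrak m^n)\subseteq\Phi(x)+\mathfrak m$ for some $n\ge1$.*

*Then there is an integer $\rho\ge0$ such that $\Phi(x)=\Phi(1)x^\rho$ for all $x$.*

*Proof.* Take $c_0$ and $\ell$ from Proposition 3.3. We may assume that $c_0$ divides $c$. By (a), $\Phi(z)\in R[1/cz]^\times$ for all $z$. Put $\Psi=\Phi/\Phi(1)$.

Let $x_0=1$ and $x_1,x_2\in R^\bullet$. The group $\Lambda=\Lambda_{cx_1x_2}$ contains $\Lambda_c$, the $x_i$ and the $\Phi(x_i)$. Write $[\lambda]$ for the class of $\lambda$ in the lattice $M=\Lambda/C$, written additively.

Fix $j\geq1$. Apply Lemma 3.1 to $\Lambda$ three times, each time choosing $b$ in all the ideals already used. This gives pairwise disjoint sets $T_0,T_1,T_2$.

Choose $n$ so that (b) holds for $x_i$ at every $\mathfrak m\in T_i$. Let $I$ be the product of the $\mathfrak m^n$ over $\mathfrak m\in T_0\cup T_1\cup T_2$. By CRT, choose $x$ and $v$ with
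$$x\equiv x_i\pmod{\mathfrak m^n},\qquad v\equiv\Phi(x_i)\pmod{\mathfrak m}\qquad(\mathfrak m\in T_i).$$

For every $z\in x+I$, the element $w=\Phi(z)$ satisfies the hypothesis of Proposition 3.3. So there are $N$, $r$ and $u$, independent of $i$, such that $\Phi(x_i)^N\equiv ux_i^r$ modulo every member of $T_i$. By Lemma 3.1,
$$N[\Phi(x_i)]\equiv[u]+r[x_i]\pmod{\ell^jM}.$$
Subtracting the case $i=0$ gives
$$N\big([\Psi(x_1)],[\Psi(x_2)]\big)\equiv r\big([x_1],[x_2]\big)\pmod{\ell^j(M\oplus M)}.\tag{4.1}$$

Outside the torsion case, (4.1) is an equality. In the torsion case $\ell\nmid N$, so all $2\times2$ minors of the two vectors in parentheses are divisible by $\ell^j$. As $j$ is arbitrary, the minors vanish. In both cases the two vectors are linearly dependent over $\mathbb Q$.

Fix $x_1\notin C$ and let $x_2$ vary. We obtain a single $\rho\in\mathbb Q$ such that $[\Psi(x)]=\rho[x]$ in $(K^\times/C)\otimes\mathbb Q$ for all $x\in R^\bullet$.

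Let $\nu:K^\times\to\mathbb Z$ be the valuation at a height-one prime of $R[1/c]$. The set $\nu(R^\bullet)$ generates $\mathbb Z$, so $\rho\in\mathbb Z$. Since $\nu\circ\Phi\ge0$, we have $\rho\ge0$.

The group $K^\times/C$ is torsion-free, so $\zeta(x)=\Psi(x)x^{-\rho}$ lies in $C$. Given $x$, take distinct maximal ideals $\mathfrak m_0,\mathfrak m_1$ not containing $cx$. Choose $z$ that is $\mathfrak m_0$-adically close to $1$ and $\mathfrak m_1$-adically close to $x$. By (b),
$$\zeta(z)\equiv1\pmod{\mathfrak m_0},\qquad\zeta(z)\equiv\zeta(x)\pmod{\mathfrak m_1}.$$
Since $C$ injects into both residue fields, $\zeta(x)=\zeta(z)=1$. ∎

## 5. Recovering multiplication and addition

A domain of finite type has only finitely many homomorphisms to $\mathbb F_2$. So some nonzero element lies in all its invisible ideals. Note also that multiplication by a fixed nonzero element is continuous on each of the spaces $G(R')$ and $X_e(R')$.

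**Proposition 5.1.** *Let $R$ be of finite type, and let $h$ be a homeomorphism from $X_e(R)$ onto $X_e(R')$ or $G(R')$. Suppose $h(\mathfrak m)$ is a maximal ideal for every visible $\mathfrak m$. Then $\varepsilon=h^{-1}(1)$ is a unit, and $x\mapsto h(\varepsilon x)$ is multiplicative.*

*Proof.* Put $a*x=h^{-1}(h(a)h(x))$. For fixed $a\neq0$, the map $x\mapsto a*x$ is continuous. If $\mathfrak m$ is visible and $a\notin\mathfrak m$, this map sends $R\setminus\mathfrak m$ into itself. It therefore pulls clopen subsets of $R\setminus\mathfrak m$ back to clopen subsets of $R\setminus\mathfrak m$.

By Lemma 2.1(c), the hypotheses of Theorem 4.1 hold. So $a*x=(a*1)x^{\rho_a}$ for some integer $\rho_a$.

Put $u=1*1\in R$. By commutativity, $a*1=ua^{\rho_1}$ and
$$ua^{\rho_1}x^{\rho_a}=a*x=x*a=ux^{\rho_1}a^{\rho_x}.$$
Taking $x\neq0$ in a maximal ideal that does not contain $a$ gives $\rho_a=\rho_1$. So $a*x=u(ax)^{\rho_1}$.

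Since $\varepsilon*x=x$ for all $x$, we get $\rho_1=1$ and $u\varepsilon=1$. Thus $(\varepsilon a)*(\varepsilon x)=\varepsilon ax$. ∎

From now on we replace $h$ by $x\mapsto h(\varepsilon x)$. It remains to prove that a multiplicative homeomorphism is additive.

**Proposition 5.2.** *Let $R$ be of finite type and let $h:X_e(R)\to X_e(R')$ be a multiplicative homeomorphism. Suppose there is $c\in R^\bullet$ such that every maximal ideal $\mathfrak m\not\ni c$ is visible and satisfies*
$$h^{-1}(1+\mathfrak m')\subseteq1+\mathfrak m.\tag{5.1}$$
*Then $h$ is a ring isomorphism.*

*Proof.* For $\mathfrak m\not\ni c$ we have
$$h(x)\equiv h(y)\pmod{\mathfrak m'}\quad\Longrightarrow\quad x\equiv y\pmod{\mathfrak m}.\tag{5.2}$$
This is clear if $h(x)\in\mathfrak m'$. Otherwise choose $s$ with $h(s)h(x)\equiv1\pmod{\mathfrak m'}$. Then (5.1) gives $sx\equiv sy\equiv1\pmod{\mathfrak m}$.

Fix $a\in R^\bullet$, and define a bijection of $R^\bullet$ by
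$$\Phi(x)=h^{-1}\big(h(a+x)-h(a)\big).$$
Condition (a) of Theorem 4.1 follows from (5.2).

For condition (b), let $z$ be $\mathfrak m$-adically close to $x$. Then $h(a+z)\equiv h(a+x)\pmod{\mathfrak m'}$. This follows from Corollary 2.2 if $a+x\notin\mathfrak m$, and otherwise both sides lie in $\mathfrak m'$. Now (5.2) gives $\Phi(z)\equiv\Phi(x)\pmod{\mathfrak m}$.

Hence $\Phi(x)=u_ax^\rho$ with $\rho\geq0$. Since $\Phi$ is onto, every element of $K^\times$ is a $\rho$-th power. As $K$ has a discrete valuation, $\rho=1$. Therefore
$$h(a+x)=h(a)+h(u_a)h(x).$$
The map $h$ is an isomorphism between the groups of square roots of $1$, so $h(-1)=-1$. Setting $x=-a$ gives $h(u_a)=1$. ∎

**Proof of Theorem B.** By Corollary 2.2 and Proposition 5.1, we may assume $h$ is multiplicative. Since $e=1$, Corollary 2.2 gives (5.1) at every visible ideal. Apply Proposition 5.2. ∎

**Proof of Theorem A, cases (i)–(iii).** By Lemma 2.3 and Proposition 5.1, we may assume $h$ is multiplicative. It then induces isomorphisms of multiplicative monoids $R_{\mathfrak m}\cong R'_{\mathfrak m'}$.

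*Step 1: $G(R')=X_\infty(R')$.* Given $d\in R^\bullet$, there is $n$ such that $d$ divides, in $R_{\mathfrak m}$, every product of $n$ elements of $\mathfrak m$. Hence $\mathfrak m'^{\,n}\subseteq h(d)R'_{\mathfrak m'}$. It follows that $\bigcap_n\mathfrak m'^{\,n}=0$. It also follows that each nonzero proper ideal of $R'$ contains a product of powers of the finitely many maximal ideals containing it. So $G(R')=X_\infty(R')$, and Corollary 2.2 applies with $e=\infty$.

*Step 2: residue characteristics agree.* Suppose a prime number $p$ lies in $\mathfrak m$. Then $x^{p^j}\to1$ in the $\mathfrak m$-adic topology for all $x\in1+\mathfrak m$. Choose $n$ with $1+\mathfrak m'^{\,n}\subseteq h(1+\mathfrak m)$, and choose $y\in\mathfrak m'^{\,n}\setminus\mathfrak m'^{\,n+1}$. For large $j$,
$$1\equiv(1+y)^{p^j}\equiv1+p^jy\pmod{\mathfrak m'^{\,n+1}}.$$
So $p\in\mathfrak m'$. The argument is symmetric in $R$ and $R'$.

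*Step 3: condition (5.1).* In cases (i) and (ii), the common residue characteristic is a prime $p$. If $h(x)\in1+\mathfrak m'$, then $h(x)^{p^j}\to1$. So $x^{p^j}\equiv1\pmod{\mathfrak m}$ for large $j$, and $x\in1+\mathfrak m$.

In case (iii), $R/\mathfrak m$ embeds in a finitely generated extension $L$ of $\mathbb Q_p$. A divisible subgroup of $L^\times$ is killed by every discrete valuation, so it lies in a finite extension of $\mathbb Q_p$. It is therefore trivial, since the multiplicative group of that extension is the product of $\mathbb Z$ and a profinite group.

By continuity, the multiplicative map $1+\mathfrak m'\to(R/\mathfrak m)^\times$ induced by $h^{-1}$ factors through the group $1+\mathfrak m'/\mathfrak m'^{\,n}$ for some $n$. This group is divisible, because $R'/\mathfrak m'$ has characteristic zero. So the map is trivial, which is (5.1).

Proposition 5.2 completes the proof. ∎

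Apart from Lemma 2.3 and Step 1, this proof does not use the dimension. So for bases as in (i)–(iii), every homeomorphism $X_\infty(R)\to X_\infty(R')$ is standard in all dimensions.

## 6. Real and complex curves

We prove Theorem A(iv). Let $k,k'$ be the base fields and $K,K'$ the fraction fields. By case (ii) and symmetry, we may assume both have characteristic zero. We may also assume $h$ is multiplicative, so that it extends to an isomorphism $K^\times\to K'^\times$. "Almost all" means all but finitely many.

Fix a nonzero $k'$-derivation $\partial$ of $K'$. Its kernel is the field of *constants*, that is, of elements algebraic over $k'$.

Call $\mathfrak m$ *good* if $R_{\mathfrak m}$ and $R'_{\mathfrak m'}$ are discrete valuation rings, and $\partial$ preserves $R'_{\mathfrak m'}$ and sends uniformizers to units. Almost all $\mathfrak m$ are good. At a good ideal, $h$ sends uniformizers to uniformizers.

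Define a homomorphism $L:K^\times\to(K',+)$ by $L(x)=\partial h(x)/h(x)$. Positive rationals have roots of all orders in $k$, so their images under $h$ are constants. Hence $L(\mathbb Q^\times)=0$.

**Lemma 6.1.** *If $f\in R$ is transcendental over $k$, there is $F\in K'$ such that $h(f-t)$ is a nonzero constant multiple of $F-t$ for every $t\in\mathbb Q$.*

*Proof.* Put $\omega_t=L(f-t)$. Let $Z$ be the set of good $\mathfrak m$ for which $f-a_{\mathfrak m}$ is a uniformizer for some $a_{\mathfrak m}\in\mathbb Q$. The set $Z$ is infinite, and $\mathfrak m\mapsto a_{\mathfrak m}$ has finite fibres.

*Step 1: local dependence on $t$ is polynomial.* Fix $\mathfrak m\in Z$ and $n\ge1$, and put $a=a_{\mathfrak m}$. By continuity, the restriction of $L$ to $1+\mathfrak m$, taken modulo $\mathfrak m'^{\,n}$, factors through $1+\mathfrak m/\mathfrak m^j$ for some $j$. The logarithm identifies this group with the $\mathbb Q$-vector space $\mathfrak m/\mathfrak m^j$. The resulting additive map is $\mathbb Q$-linear.

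For $t\ne a$, put $s=1/(t-a)$. Then $\omega_t=L(1-s(f-a))$. Expanding the logarithm gives
$$\omega_t\equiv\sum_{i=1}^{j-1}\beta_is^i\pmod{\mathfrak m'^{\,n}R'_{\mathfrak m'}},\tag{6.1}$$
with $\beta_i$ independent of $t$.

*Step 2: $\omega_t$ is a rational function of $t$.* On the smooth projective model of $K'$, the pole divisor of $\omega_t$ has degree bounded independently of $t$. Indeed, at good places it has at most $[K:k(f)]$ poles, each simple and of degree at most $2$ over $k'$. At the finitely many other places, the pole order of a logarithmic derivative is bounded in terms of $\partial$.

By Riemann–Roch there is a finite-dimensional $k'$-space $W\subset K'$ such that, for each $t$, the equation $A=B\omega_t$ has a nonzero solution $(A,B)\in W^2$. After scaling, $W\subset R'$.

Fix $\mathfrak m\in Z$. By (6.1), the congruences $A\equiv B\omega_t\pmod{\mathfrak m'^{\,n}}$, for all $n$, form a homogeneous linear system in the coordinates of $(A,B)$ with coefficients in $k'[s]$. It has a nonzero solution for each $s\in\mathbb Q^\times$. So its maximal minors vanish identically, and it has a nonzero solution over $k'[s]$.

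Hence there is $\Omega\in K'(T)$ with $\omega_t=\Omega(t)$ for almost all $t\in\mathbb Q$. We have $\Omega\ne0$, since $\omega_{a_{\mathfrak m}}$ has a pole at $\mathfrak m'$ for every $\mathfrak m\in Z$.

*Step 3: determining $\Omega$.* Write $\Omega=A/B$, where now $A,B\in K'[T]$ are coprime and $B$ is monic of degree $m$. For almost all $\mathfrak m\in Z$, the reductions $\bar A,\bar B$ at $\mathfrak m'$ are defined, are coprime, and have the same degrees as $A,B$.

By (6.1) with $n=1$, the function $\bar A/\bar B$ is a polynomial in $1/(T-a_{\mathfrak m})$ without constant term. Its value at every rational $t\neq a_{\mathfrak m}$ is the reduction of $\omega_t$. In particular, $\deg A<m$ and $\bar B=(T-a_{\mathfrak m})^m$.

Let $-mF$ be the coefficient of $T^{m-1}$ in $B$. Then $F\equiv a_{\mathfrak m}$ at $\mathfrak m'$ for almost all $\mathfrak m\in Z$, so $F$ is not constant. Elements of $K'$ that agree at infinitely many places are equal. Hence $B=(T-F)^m$, and
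$$\omega_t=\frac{A(t)}{(t-F)^m}\qquad\text{for all }t\in\mathbb Q.$$

For almost all $\mathfrak m\in Z$, with $a=a_{\mathfrak m}$, the element $A(a)$ is a unit at $\mathfrak m'$, while $\omega_a$ has a simple pole there. So $m=1$, $A\in K'$, and $F-a$ is a uniformizer. Since $h(f-a)$ is also a uniformizer,
$$\omega_a-\frac{\partial F}{F-a}=-\frac{A+\partial F}{F-a}$$
is regular at $\mathfrak m'$. So $A+\partial F$ vanishes at infinitely many places, and is therefore zero.

Thus $h(f-t)$ and $F-t$ have the same logarithmic derivative for every $t\in\mathbb Q$. ∎

Now let $\mathfrak m$ be good and $x\in1+\mathfrak m$. Choose another good ideal $\mathfrak n$. Choose $f\neq1$ in $R$ that is $\mathfrak m$-adically close to $x$ and $\mathfrak n$-adically close to $1$. Then $f$ is transcendental over $k$, and
$$h(f)\equiv h(x)\pmod{\mathfrak m'},\qquad h(f)\equiv1\pmod{\mathfrak n'}.$$

Lemma 6.1 gives $h(f)=\gamma F$ and $h(f-1)=\gamma_1(F-1)$, with nonzero constants $\gamma,\gamma_1$. Since $f-1\in\mathfrak m\cap\mathfrak n$, we have $F\equiv1$ at both $\mathfrak m'$ and $\mathfrak n'$. Reduction at $\mathfrak n'$ gives $\gamma=1$. Reduction at $\mathfrak m'$ then gives $h(x)\in1+\mathfrak m'$.

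The same argument applied to $h^{-1}$ proves (5.1) for almost all $\mathfrak m$. Proposition 5.2 completes the proof of Theorem A. ∎

## 7. Proof of Theorem C

Density of the units means that $R^\times\to(R/I)^\times$ is onto for every ideal $I\ne0$.

Enumerate the maximal ideals of $R$ as $\mathfrak m_i=\pi_iR$, and let $\mathfrak m_i'$ be the corresponding ideal of $R'$. Put $V(x)=\{i:x\in\mathfrak m_i\}$, and give $U_i=R\setminus\mathfrak m_i$ the $\mathfrak m_i$-adic topology. Use the same notation for $R'$. Both rings have the following property.

> (∗) If $\Delta$ and $J$ are disjoint finite sets of indices, and $W_i\subseteq U_i$ is open and nonempty for each $i\in J$, then infinitely many $x\in\bigcap_{i\in J}W_i$ satisfy $V(x)=\Delta$.

Indeed, take $x=u\prod_{i\in\Delta}\pi_i$, with the unit $u$ in a suitable class modulo $\prod_{i\in J}\mathfrak m_i^N$. Varying the class of $u$ modulo powers of one further prime gives infinitely many choices.

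We build the homeomorphism by back-and-forth. At stage $n$ we have:

- a bijection $h:A_n\to A_n'$ between finite subsets of $R^\bullet$ and $R'^\bullet$ that preserves $V$;
- for each $i\le n$, finite partitions of $U_i$ and $U_i'$ into nonempty clopen pieces, with a bijection $W\mapsto W'$ of pieces such that $a\in W\iff h(a)\in W'$ for $a\in A_n$.

Stage $0$ is empty. To pass to stage $n+1$, first give $U_{n+1}$ and $U'_{n+1}$ the trivial partitions.

Let $x$ be the first element outside $A_n$ in a fixed enumeration of $R^\bullet$. For $i\le n+1$ with $i\notin V(x)$, let $W_i$ be the piece of $U_i$ containing $x$. By (∗), choose $h(x)\notin A_n'$ that lies in every $W_i'$ and has $V(h(x))=V(x)$. In the same way, choose a preimage for the first unused element of $R'^\bullet$. This defines $A_{n+1}$ and $A_{n+1}'$.

Next choose $N_{n+1}\ge n+1$ so large that, in each piece $W\subseteq U_i$, the balls
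$$a+\mathfrak m_i^{N_{n+1}}\qquad(a\in A_{n+1}\cap W)$$
are disjoint, lie in $W$, and do not cover $W$. Require the same in $R'$. Split each piece into these balls and the remainder. Match the ball at $a$ with the ball at $h(a)$, and match the remainders. This completes stage $n+1$.

In the limit, $h:R^\bullet\to R'^\bullet$ is a bijection, and $h(W)=W'$ for every piece at every stage. So for $a\notin\mathfrak m_i$ and all large $n$,
$$h\big(a+\mathfrak m_i^{N_n}\big)=h(a)+(\mathfrak m_i')^{N_n}.$$
These sets form neighbourhood subbases at $a$ and $h(a)$ in the Golomb spaces. Hence $h$ is a homeomorphism. It induces the given bijection of maximal ideals because it preserves $V$.

It remains to give examples. Given a global field, choose a ring of $S$-integers $\mathcal O$ in it that is a principal ideal domain. Enumerate the basic open sets $x_j+I_j$ of $G(\mathcal O)$. By Dirichlet's theorem, choose a prime element $p_j\in x_j+I_j$ of norm greater than $2^j$. Put
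$$R=\mathcal O[1/p_1,1/p_2,\dots].$$

This is a countable principal ideal domain. The inverted primes have density zero, so it has infinitely many maximal ideals. For a nonzero proper ideal $I$ we have $R/I=\mathcal O/(I\cap\mathcal O)$, and every unit of this ring is represented by some $p_j\in R^\times$. So the units of $R$ are dense. ∎

For example, a localization of $\mathbb Z$ and a localization of $\mathbb F_2[t]$, each with infinitely many primes, have homeomorphic Golomb spaces. Each of these spaces has $2^{\aleph_0}$ self-homeomorphisms, of which only countably many are standard.

The norms of the $p_j$ can be made to grow as fast as desired. So rigidity, which by Theorem A survives the inversion of any finite set of primes, can be destroyed by inverting an arbitrarily sparse infinite set.
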